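\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1. #2.}\ }

\begin{document}
\title{Rough Solutions and Global Stability for Hydrodynamics\\ on a Moving Elastic Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a closed inextensible membrane that carries a viscous fluid and resists bending. We prove local well-posedness, with continuous dependence, for surfaces in $H^{s+2}$ and velocities in $H^s$, for every real $s>1$ and every genus. The best earlier result required $s=3$. In the same spaces, solutions starting near a round sphere exist for all time and converge exponentially to a rigidly rotating surface of revolution, which is determined by the angular momentum. The main point is an $H^{-1}$ estimate for the difference of two solutions, from which the pressure is removed by a change of gauge.
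\end{abstract}

\section{Introduction}

A lipid bilayer flows along itself like a viscous liquid, resists bending like a shell, and can hardly be stretched. The reduced model of Hu, Zhang and E \cite{HZE} combines these properties. It couples Scriven's equations for a surface fluid \cite{Scr} with Helfrich's bending energy \cite{Hel}, and neglects the surrounding medium; see also \cite{JOR}.

Let $\Sigma$ be a closed connected oriented surface and let $R(t):\Sigma\to\R^3$ be immersions with image $\Gamma(t)$. We write $g$, $n$, $d\mu$ and $A_{ij}=\p_{ij}R\cdot n$ for the metric, the unit normal, the area element and the second fundamental form. Further, $\ka=\operatorname{tr}A$, $A^\circ=A-\frac\ka2g$, and $K$ is the Gaussian curvature. The fluid velocity is $v=u+Vn$ with $u$ tangential, and the rate of strain is $S=\operatorname{sym}\na u-VA$. The model reads
\begin{equation}\label{model}
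\left\{\begin{array}{l}
\p_tR\cdot n=V,\\[2pt]
\dot v=-\na\Pi-\ka\Pi n+2\eps\big(\dv S+\langle S,A\rangle n\big)-\big(\Delta\ka+\ka|A^\circ|^2\big)n,\\[2pt]
\dv_\Gamma v:=\dv u-\ka V=0.
\end{array}\right.
\end{equation}
Here $\dot v$ is the material derivative, $\Pi$ is the surface pressure, and $\eps>0$ is the viscosity. This is the system of \cite{WZZ} after the change of time $t\mapsto2t$, with $\ka=2H$ and $\eps=2\eps_0$.

The known results for \eqref{model} are local in time. Hu, Song and Zhang \cite{HSZ} treated cylindrical membranes. Wang, Zhang and Zhang \cite{WZZ} used isothermal coordinates to prove existence and uniqueness for $(R_0,v_0)\in H^{s+2}\times H^s$ with $s=5,7,\dots$; their proof is written out for tori and outlined for other surfaces. Recently Abels, Liu and Poiatti \cite{ALP} reached $H^5\times H^3$, for graphs with small $H^4$ norm over an arbitrary smooth surface.

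We know of no earlier theorem on the long time behavior of \eqref{model}. On a \emph{fixed} surface, Navier--Stokes flows converge to Killing fields \cite{SW}. For the free surface, Olshanskii \cite{Ols} derived the equations of the rotating equilibria, computed several branches, and left their stability open. The simulations in \cite{NV} suggest that such states can be unstable.

To state our results, fix a smooth immersion $R_*$ with normal $n_*$, and $\rho>0$ with $4\rho|A_*|\le1$. We represent the surface as $R=R_*+hn_*$, regard $v$ as a map $\Sigma\to\R^3$, and set
\[
x=(h,v),\qquad X^s=H^{s+2}(\Sigma)\times H^s(\Sigma;\R^3),
\]
with norms defined by the Laplacian of $R_*$. A \emph{solution} is a pair $x\in C([0,T];X^\sigma)$, for some $\sigma>1$, with $|h|\le2\rho$, that satisfies \eqref{model} with some $\Pi\in L^2((0,T)\times\Sigma)$; the second equation is understood in $L^2(0,T;H^{-1})$. Initial data are \emph{admissible} if $|h_0|\le\rho$ and $\dv_\Gamma v_0=0$. Every $H^{s+2}$ immersion with $s>1$ is, up to reparametrization, a graph with $|h_0|\le\rho$ over a mollification of itself.

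\begin{Theorem}\label{thm:local}
Let $s>1$ be real and $M_0>0$. There is $T>0$ such that, for all admissible data with $\|x_0\|_{X^s}\le M_0$, the system \eqref{model} has a unique solution on $[0,T]$. It satisfies
\[
h\in C([0,T];H^{s+2}),\qquad v\in C([0,T];H^s),\qquad u\in L^2(0,T;H^{s+1}),
\]
and depends continuously on $x_0\in X^s$ in these norms. If $x_0\in X^{s'}$ with $s'>s$, the solution has the corresponding regularity on the same interval.
\end{Theorem}

Next let $R_*$ be the unit sphere with its outer normal, and $\rho=1/8$. Then $x=0$ is a solution. After a dilation, a translation and a Galilean transformation, we may assume
\begin{equation}\label{normalized}
\int d\mu=4\pi,\qquad\int R\,d\mu=0,\qquad\int v\,d\mu=0.
\end{equation}
The remaining invariant is the angular momentum $\mathcal J=\int R\times v\,d\mu$.

\begin{Theorem}\label{thm:global}
Let $s>1$ and $M_0>0$. There are $\eta_0,c,C>0$ with the following property. If admissible data satisfy \eqref{normalized} and
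\[
\|x_0\|_{X^s}\le M_0,\qquad\|x_0\|_{X^{-1}}\le\eta_0,
\]
then the solution is global, and there is a smooth stationary solution $x_\infty$ such that
\[
\|x(t)\|_{X^{-1}}\le C\|x_0\|_{X^{-1}},\qquad\|x(t)-x_\infty\|_{X^s}\le Ce^{-ct}\qquad(t\ge0).
\]
The limit depends only on $\mathcal J$. If $\mathcal J=0$, it is the unit sphere at rest. Otherwise it is a surface of revolution about $e=\mathcal J/|\mathcal J|$, and $v_\infty=\Omega\,e\times R_\infty$ with a constant $\Omega\ne0$.
\end{Theorem}

\begin{Remark}
The condition $s>1$ is the one under which $X^s$ controls the velocity and the curvature in $L^\infty$. The exponent left invariant by scaling is $s=0$, and we make no claim for $s\le1$. Theorem \ref{thm:global} needs smallness only in the weak norm $X^{-1}$. It proves the asymptotic stability, at fixed angular momentum, of the slowly rotating equilibria near the sphere. It does not cover fast rotation or a constraint on the enclosed volume.
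\end{Remark}

The system couples a parabolic equation for $u$, a Schr\"odinger type system for $(V,\ka)$, and an elliptic equation for $\Pi$. The chief difficulty for $s<2$ is to compare two solutions. An $L^2$ estimate for the differences of velocity and curvature involves $\na^2\ka$, which is not in $L^2$, so we work in $H^{-1}$. At that level the difference of the pressures is out of reach: its equation contains the product of $\na\ka\in H^{s-1}$ with a distribution controlled only in $H^{-2}$. We therefore never estimate it. We write one surface as a normal graph over the other, and absorb the difference of the pressures into a potential that solves a heat equation. The potential is then recovered from the incompressibility condition, with exactly the regularity needed.

For Theorem \ref{thm:global} there is a second difficulty: viscosity does not smooth the normal motion. Near the sphere, however, a normal motion forces a tangential one through the constraint. This produces a damping whose rate stays positive at high frequency.

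Several tools are borrowed. The potential is a version of the gauge variable of Oseledets \cite{Ose} and E--Liu \cite{EL} for incompressible flow in a fixed domain. The passage from tame estimates and a weak Lipschitz bound to rough solutions goes back to Bona--Smith \cite{BS}, and we use it in the form developed in \cite{ABITZ}. Huang and Tataru \cite{HT} followed that strategy for the skew mean curvature flow, another geometric equation of Schr\"odinger type. The cross term in Section 3 is the usual one for damped wave equations.

Section 2 rewrites the model in covariant form, and Section 3 treats a linear system. Theorems \ref{thm:local} and \ref{thm:global} are proved in Sections 4 and 5. The appendix contains the Sobolev and elliptic estimates.

\section{New formulation of the system}

\subsection{Geometric tensors and their evolution equations}

Tangent vectors are identified with one-forms through $g$, and time derivatives act on covariant components. On tensors, $\Delta=\dv\na$. If $\p_tR=Vn+\tau$ with $\tau$ tangential, we set $D=\p_t-\mathcal L_\tau$, where $\mathcal L$ is the Lie derivative. The operator $D$ is independent of the parametrization and commutes with $d$, and $\dot v=Dv+dv(u)$. For the graph, $\p_th=V/(n\cdot n_*)$ and $\tau$ is the tangential part of $\p_th\,n_*$. We use the standard formulas (see \cite[Section 2.1]{WZZ})
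\begin{equation}\label{evol}
Dg=-2VA,\qquad Dn=-\na V,\qquad D\,d\mu=-\ka V\,d\mu,\qquad D\ka=\Delta V+|A|^2V.
\end{equation}
With $*$ denoting contractions with constant coefficients, we also have
\begin{equation}\label{comm}
[D,\na^m]T=\sum_{i=1}^m\na^i(VA)*\na^{m-i}T,\qquad[\Delta,\na^m]T=\sum_{i=0}^m\na^iK*\na^{m-i}T.
\end{equation}

Smooth solutions satisfy the energy law
\begin{equation}\label{energy}
\ddt\frac12\int(|v|^2+\ka^2)\,d\mu=-2\eps\int|S|^2\,d\mu.
\end{equation}
Testing \eqref{model} with translations and rotations shows that $\int v\,d\mu$ and $\mathcal J$ are conserved. The area is conserved too, and $\ddt\int R\,d\mu=\int v\,d\mu$. Hence
\begin{equation}\label{I}
I(x)=\Big(\int d\mu,\ \int R\,d\mu,\ \int v\,d\mu,\ \int R\times v\,d\mu\Big)
\end{equation}
is constant along smooth solutions with zero momentum.

\subsection{The equivalent system}

By \eqref{evol}, the tangential part of $\dot v$ is $Du+\na_uu-V\,dV$, and its normal part is $DV+2\na_uV+A(u,u)$. The constraint gives
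\begin{gather*}
2\dv S=(\Delta+K)u-2\dv(VA^\circ),\qquad\langle S,A\rangle=\langle A^\circ,\na u\rangle-V|A^\circ|^2,\\
\na_uu=\dv(u\otimes u)-\ka Vu.
\end{gather*}
Thus \eqref{model} becomes
\begin{align}
&Du=\eps(\Delta+K)u-d\Pi+\dv Q_1+\ka Vu,\label{eq:u}\\
&DV+2\na_uV=-\Delta\ka-\ka\Pi+2\eps\langle A^\circ,\na u\rangle+Q_2,\label{eq:V}\\
&D\ka=\Delta V+|A|^2V,\label{eq:k}\\
&\dv u=\ka V,\label{eq:div}
\end{align}
where
\[
Q_1=\tfrac12V^2g-u\otimes u-2\eps VA^\circ,\qquad Q_2=-(\ka+2\eps V)|A^\circ|^2-A(u,u).
\]
For a rough solution, \eqref{eq:u}--\eqref{eq:k} hold in $L^2(0,T;H^{-1})$. Indeed, \eqref{evol} follows by approximating $h$ in $C([0,T];H^{\sigma+2})\cap C^1([0,T];H^\sigma)$, and all the products above are covered by Lemma \ref{lem:prod}(a).

The \emph{regularized system} is obtained by adding $\delta\Delta V$, with $0\le\delta\le1$, to the right side of \eqref{eq:V}.

\medskip\noindent{\bf Notation.} Fix $\sigma\in(1,2)$ and $r=2/(2-\sigma)>2$, so that $H^\sigma\subset W^{1,r}$. Let
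\[
\cB_M=\{x:\ \|x\|_{X^\sigma}\le M,\ |h|\le2\rho\}.
\]
For $x\in\cB_M$ the metric is uniformly nondegenerate and bounded in $W^{2,r}$. Implicit constants may depend on $M,\sigma,\eps,R_*$ and the number of derivatives, but not on $\delta$. Norms with an integer subscript are taken with respect to $g$. For $k\ge0$, $\|T\|_k^2=\sum_{i\le k}\int|\na^iT|^2d\mu$. For $k\le0$,
\[
(T,T')_k=\int\langle\Lambda^kT,T'\rangle\,d\mu,\qquad\|T\|_k^2=(T,T)_k,\qquad\Lambda=1-\Delta.
\]
For $|k|\le2$ these norms are uniformly equivalent to the $H^k$ norms of $R_*$. Finally, we put
\[
\psi=(u,V,A),\qquad\beta=\|(u,V,A^\circ)\|_{W^{1,r}}+\|\na\ka\|_{L^r},\qquad\gamma=\|u\|_{W^{2,r}}.
\]
On $\cB_M$ we have $\|\psi\|_{W^{1,r}}+\beta\ls1$ and $\|\na u\|_{L^\infty}\ls\gamma\ls\|u\|_{H^{\sigma+1}}$. Willmore's inequality $\int\ka^2d\mu\ge16\pi$ gives $\|\psi\|_0\gtrsim1$.

\subsection{The equation of the pressure}

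Suppose that smooth fields satisfy the regularized equations \eqref{eq:u}--\eqref{eq:k} with an arbitrary $\Pi$. Since $\dv\Delta u=\Delta\dv u+\dv(Ku)$, we find
\begin{equation}\label{divprop}
(D-\eps\Delta)(\dv u-\ka V)=(-\Delta+\ka^2)\Pi-\cG,
\end{equation}
where
\begin{equation}\label{G}
\cG=-\ka\Delta\ka+\delta\ka\Delta V-\eps\Delta(\ka V)-2\eps\dv(Ku)+\cG'.
\end{equation}
Here $\cG'$ is a sum of products of components of $\psi$ and their derivatives. Each product has at most two derivatives in total, and at least two of its factors come from $u,V,A^\circ$. So the constraint is propagated exactly when
\begin{equation}\label{eq:Pi}
(-\Delta+\ka^2)\Pi=\cG.
\end{equation}
Moving one derivative outside the terms of second order, we see that $\cG$ is $O(\beta)$ in $\dv L^r+L^{r/2}\subset W^{-1,r}$. Moreover $\|\cG\|_{m-2}\ls\|\psi\|_m$ by Lemma \ref{lem:prod}(b). Lemma \ref{lem:inv} now gives
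\begin{equation}\label{Piest}
\|\Pi\|_{W^{1,r}}\ls\beta,\qquad\|\Pi\|_m\ls\|\psi\|_m\quad(m\ge2).
\end{equation}

\section{The linear system}

Let $x$ be a smooth solution with values in $\cB_M$. We consider
\begin{equation}\label{lin}
\left\{\begin{array}{l}
Dp+2\na_up=-\Delta q-\alpha_0p+\alpha_1q+F,\\[2pt]
Dq=\Delta p+\alpha_2p+G,
\end{array}\right.
\end{equation}
with real constants $\alpha_i$.

\begin{Lemma}\label{lem:lin}
Let $k\in\{0,-1\}$, let $p,q\in L^2(0,T;H^{k+2})\cap H^1(0,T;H^k)$ solve \eqref{lin}, and put $E=\|p\|_k^2+\|q\|_k^2$.

(a) If all $\alpha_i$ vanish, then $E'\ls(\beta+\gamma)E+E^{1/2}\|(F,G)\|_k$.

(b) If $\alpha_0>0$, there is a quadratic functional $\cF\sim E$ such that
\[
\cF'+\frac{\alpha_0}2E\ls(\beta^2+\gamma^2)E+\|(F,G)\|_k^2+\|(p,q)\|_{k-1}^2.
\]
\end{Lemma}

\begin{proof}
For functions and one-forms,
\[
[D,\Delta]\zeta=\dv\big(\na(VA)*\zeta\big)+VA*\na^2\zeta+\na(VA)*\na\zeta .
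\]
By Lemma \ref{lem:prod}(a), this operator maps $H^1$ to $H^{-1}$ with norm $O(\beta)$. Since $[D,\Lambda^{-1}]=\Lambda^{-1}[D,\Delta]\Lambda^{-1}$, we get, for $j\in\{k,k-1\}$,
\begin{equation}\label{dnorm}
\ddt(T,T')_j=(DT,T')_j+(T,DT')_j+O(\beta\|T\|_k\|T'\|_k).
\end{equation}
The transport term satisfies
\[
|(\na_up,p)_k|\ls\gamma\|p\|_k^2,\qquad\|\na_up\|_{k-1}\ls\gamma\|p\|_k.
\]
The second bound follows by duality, and the first is immediate for $k=0$. For $k=-1$, write $p=\Lambda\zeta$. Then $(\na_up,p)_{-1}=-\int(\zeta-\Delta\zeta)(\na_u\zeta+\zeta\dv u)\,d\mu$, and
\[
\int\Delta\zeta\,\na_u\zeta\,d\mu=\int\Big(\frac12|\na\zeta|^2\dv u-\na u(\na\zeta,\na\zeta)\Big)d\mu,
\]
which gives the first bound.

Let $\mathcal R=(\beta+\gamma)E+E^{1/2}\|(F,G)\|_k$. The terms with $\Delta$ cancel in $E'$, so
\[
E'=-2\alpha_0\|p\|_k^2+2(\alpha_1+\alpha_2)(p,q)_k+O(\mathcal R).
\]
This proves (a). Using $\Delta=1-\Lambda$, we also have, modulo $O(\mathcal R+\|(p,q)\|_{k-1}^2)$,
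\[
\ddt\|q\|_{k-1}^2=-2(p,q)_k,\qquad\ddt(p,q)_{k-1}=\|q\|_k^2-\|p\|_k^2,\qquad\ddt\|(p,q)\|_{k-1}^2=0.
\]
Set
\[
\cF=E+(\alpha_1+\alpha_2)\|q\|_{k-1}^2-\alpha_0(p,q)_{k-1}+C_0\|(p,q)\|_{k-1}^2,
\]
with $C_0$ so large that $\cF\sim E$. Then $\cF'=-\alpha_0E$ up to the same error, and Young's inequality gives (b).
\end{proof}

\section{Nonlinear system}

In this section $T\le1$, and
\[
\|x\|_{\cX^k}=\sup_{[0,T]}\|x\|_{X^k}+\|u\|_{L^2(0,T;H^{k+1})}.
\]
For a difference of two solutions, the last term is the norm of the difference of the one-forms $u=v\cdot dR$.

\subsection{Energy estimates}

\begin{Proposition}\label{prop:tame}
Let $x$ be a smooth solution of the regularized system with values in $\cB_M$, and let $m\ge2$ be an integer. Then $E_m=1+\|\na^m(u,V,\ka)\|_0^2$ satisfies $E_m\sim\|\psi\|_m^2\sim1+\|x\|_{X^m}^2$, and
\begin{align}
\ddt\|\na^mu\|_0^2+\eps\|\na^{m+1}u\|_0^2&\ls E_m,\label{uest}\\
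E_m'+\frac\eps2\|\na^{m+1}u\|_0^2&\ls(1+\gamma)E_m.\label{Emest}
\end{align}
In particular, if $\|x\|_{\cX^\sigma}\le M$, then $\|x\|_{\cX^m}\ls1+\|x_0\|_{X^m}$.
\end{Proposition}

\begin{proof}
The equivalences follow from Lemmas \ref{lem:equiv} and \ref{lem:ell} and interpolation. By \eqref{comm} and Lemma \ref{lem:prod}(b), the commutators of $\na^m$ with $D$ and $\Delta$, applied to $\psi$, are $O(\|\psi\|_m)$ in $L^2$. The time derivatives of $g$ and $d\mu$ are bounded.

Apart from $\eps\Delta u$, the right side of \eqref{eq:u} is $O(\|\psi\|_m)$ in $H^{m-1}$, by \eqref{Piest}. Apply $\na^m$, multiply by $\na^mu$ and integrate by parts once. This gives \eqref{uest}.

Next apply $\na^m$ to \eqref{eq:V} and \eqref{eq:k}, and multiply by $\na^mV$ and $\na^m\ka$. The two leading terms cancel, the regularization contributes $-\delta\|\na^{m+1}V\|_0^2\le0$, and
\[
2\int\langle\na_u\na^mV,\na^mV\rangle\,d\mu=-\int\ka V|\na^mV|^2d\mu.
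\]
Lemma \ref{lem:prod}(b), with $\na u$ as one of the factors, gives
\begin{equation}\label{transp}
\|[\na^m,\na_u]V\|_0+\|\langle A^\circ,\na u\rangle\|_m\ls(\beta+\gamma)\|\psi\|_m+\beta\|u\|_{m+1}.
\end{equation}
The terms $\ka\Pi$, $Q_2$ and $|A|^2V$ are $O(\|\psi\|_m)$ in $H^m$. Adding \eqref{uest} and using Young's inequality, we obtain \eqref{Emest}. The last assertion follows from Gronwall's inequality and Lemma \ref{lem:equiv}.
\end{proof}

\subsection{Smooth solutions}

\begin{Proposition}\label{prop:smooth}
Let $x_0$ be smooth, with $\dv_\Gamma v_0=0$ and $\|h_0\|_{L^\infty}<2\rho$. Then \eqref{model} has a smooth solution for small $T$, and
\[
\sup_{[0,T]}\|x-x_0\|_{X^\sigma}+\|u\|_{L^2(0,T;H^{\sigma+1})}\le CT^{1/2}.
\]
The constant and the existence time depend only on bounds for $\|x_0\|_{X^3}$ and $(2\rho-\|h_0\|_{L^\infty})^{-1}$. A smooth solution on $[0,T')$ extends smoothly past $T'$ if it stays in some $\cB_M$, $\sup|h|<2\rho$, and $\int_0^{T'}\gamma\,dt<\infty$.
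\end{Proposition}

\begin{proof}
\step1{The regularized problem} Fix $\delta>0$. Take as unknown $\mathbf w=(h,W,u)$, where $W=\p_th$ and $V=(n\cdot n_*)W$. Drop the constraint and define $\Pi$ by \eqref{eq:Pi}. Let $\p$ be the connection of $R_*$. Since $\ka=(n\cdot n_*)g^{ij}\p_{ij}h$ up to terms in $(h,\p h)$, the equations \eqref{eq:u} and \eqref{eq:V} take the form
\[
\p_t\mathbf w=\mathcal A(h)\mathbf w+\mathcal N(\mathbf w),\qquad
\mathcal A(h)\mathbf w=\big(W,\ \delta g^{ij}\p_{ij}W-g^{ij}g^{kl}\p_{ijkl}h,\ \eps g^{ij}\p_{ij}u\big).
\]
The first component of $\mathcal N$ is zero, and the others are smooth functions of $\p^{\le3}h$ and $\p^{\le1}(W,u,\Pi)$. Put $\mathbb Y^k=H^{k+2}\times H^k\times H^k$. By \eqref{Piest} and Moser's estimates, for $k\ge3$ the map $\mathcal N$ is smooth from $\mathbb Y^k\cap\{|h|<2\rho\}$ to $\mathbb Y^{k-1}$, with
\[
\|\mathcal N(\mathbf w)\|_{\mathbb Y^{k-1}}\le C(\|\mathbf w\|_{\mathbb Y^3})(1+\|\mathbf w\|_{\mathbb Y^k}).
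\]
In the variables $(|\zeta|_g^2h,W,u)$, the symbol of $\mathcal A(h)$ at the covector $\zeta$ is $-|\zeta|_g^2$ times
\[
\operatorname{diag}\left(\begin{pmatrix}0&-1\\1&\delta\end{pmatrix},\eps,\eps\right),
\]
and this matrix has eigenvalues with positive real part. So, for $h\in H^{k+2}$ and $0\le j\le k$, the operator $\mathcal A(h)$ generates an analytic semigroup on $\mathbb Y^j$ with domain $\mathbb Y^{j+2}$. In Hilbert spaces this implies maximal $L^2$ regularity.

We now use the theorem of Cl\'ement and Li \cite{CL}, \cite[Chapter 5]{PS}. It gives a local solution in $H^1(\mathbb Y^2)\cap L^2(\mathbb Y^4)$, provided that the operator at the initial datum has maximal $L^2$ regularity and that $\mathcal A$ and $\mathcal N$ are locally Lipschitz on the trace space $\mathbb Y^3$, with values in $\mathcal L(\mathbb Y^4,\mathbb Y^2)$ and $\mathbb Y^2$. These conditions hold here.

If $\mathbf w\in L^2(\mathbb Y^{k+1})\cap C(\mathbb Y^k)$, then $\mathcal N(\mathbf w)\in L^2(\mathbb Y^k)$. Maximal regularity for the continuous family $\mathcal A(h(t))$ then gives $\mathbf w\in L^2(\mathbb Y^{k+2})\cap C(\mathbb Y^{k+1})$. So the solution is smooth. Equation \eqref{eq:k} is a geometric identity, and \eqref{divprop} shows that the constraint persists.

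\step2{The limit $\delta\to0$} Take $M=\|x_0\|_{X^\sigma}+1$. While $x\in\cB_M$, we have $\gamma\ls E_3^{1/2}$, so \eqref{Emest} bounds $\|x\|_{X^3}$ for a time independent of $\delta$. The equations then bound $\|\p_tx\|_{X^1}$, and interpolation gives $\|x(t)-x_0\|_{X^2}\le Ct^{1/2}$. Thus $x$ stays away from the boundary of $\cB_M$ on a uniform interval. There \eqref{Emest} bounds all higher norms, so the regularized solutions exist on the whole interval. By the Arzel\`a--Ascoli theorem, a subsequence converges to a smooth solution of \eqref{model}.

Under the hypotheses of the last assertion, \eqref{Emest} bounds all derivatives up to time $T'$, and we can restart from the smooth limit at $T'$.
\end{proof}

\subsection{Difference estimates}\label{sec:diff}

\begin{Proposition}\label{prop:diff}
Let $x$ and $\tilde x$ be solutions with values in $\cB_M$. Suppose that $x$ is smooth and $\|x\|_{\cX^\sigma}\le M$. Then
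\[
\|\tilde x-x\|_{\cX^{-1}}\ls\|\tilde x_0-x_0\|_{X^{-1}}.
\]
\end{Proposition}

\begin{proof}
In Steps 1--4 we assume that $\|\tilde h-h\|_{C^1}$ is below a small constant depending on $M$. We write $\beta$ for the sum of the quantities $\beta$ of the two solutions, while $\gamma$ refers to $x$ only. We keep track of the factors $\beta$ because they are needed in Section 5.

\step1{One surface as a graph over the other} Both immersions are bounded in $C^2$. For $y\in\Sigma$, apply the inverse function theorem to $(y',z)\mapsto\tilde R(y')-zn(y)$ near $(y,0)$. This gives $\Phi(y)\in\Sigma$ and $f(y)\in\R$ with
\[
\tilde R\circ\Phi=R+fn,\qquad\operatorname{dist}(\Phi(y),y)\ls|f(y)|\sim|\tilde h-h|(y).
\]
The inequalities use that $(y,z)\mapsto R_*(y)+zn_*(y)$ is locally bi-Lipschitz. The maps $\Phi$ and $f$ are $C^1$ in $(t,y)$ and $C^2$ in $y$. Since $\Phi$ is homotopic to the identity and $R+fn$ is an immersion, $\Phi$ is a diffeomorphism, and it is uniformly bi-Lipschitz.

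We pull back all quantities of the second solution by $\Phi$ and keep their names. A hat denotes a difference, as in $\hat V=\tilde V-V$. The operators $D,\na,\Delta$ and all norms belong to the first solution.

Write $\tilde n=\theta n+\xi$, with $\xi$ tangential and $\theta=\sqrt{1-|\xi|^2}\ge\frac12$, and put $\varrho=|f|+|\na f|$. From $d\tilde R=dR\,(1-fA)+n\,df$ and $\tilde A=-d\tilde n\cdot d\tilde R$ we obtain
\begin{gather}
\theta\na f=-(1-fA)\xi,\qquad\hat g=-2fA+f^2A^2+df\otimes df,\label{geo1}\\
\hat A=-\na\xi-fA^2+O\big(\varrho(\varrho+|\na\xi|)\big),\qquad
\hat\ka=-\dv\xi+f|A|^2+O\big(\varrho(\varrho+|\na\xi|)\big).\label{geo2}
\end{gather}
Since $d\tilde n$ is bounded, $|\na\xi|\ls1$. By \eqref{geo1}, $|\na^2f|\ls1+|f||\na A|$, and hence $|\na\hat g|\ls\varrho+|f||\na A|$. In particular $\tilde g$ is bounded in $W^{1,r}$, so the $W^{1,r}$ norms of the two metrics are equivalent. Using $H^1\cdot L^r\subset L^2$, we get
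\begin{equation}\label{geo3}
\|\hat g\|_1+\|\hat A\|_{-1}+\|\hat\ka\|_{-1}\ls\|f\|_1,\qquad\|f\|_1\ls\|\hat\ka\|_{-1}+\|f\|_{-1}.
\end{equation}
For the last bound, multiply the formula for $\hat\ka$ by $f$, and use $-\langle\xi,\na f\rangle\gtrsim|\na f|^2$ and $\|f\|_0^2\le\|f\|_1\|f\|_{-1}$.

Set $N=\|f\|_1+\|\hat u\|_{-1}+\|\hat V\|_{-1}$. We claim that
\begin{equation}\label{Nequiv}
N\sim\|\tilde x-x\|_{X^{-1}},
\end{equation}
and that the $L^2$ distance between the two forms $u$ in the graph parametrization is $O(\|\hat u\|_0+N)$. Indeed, $n$ is a smooth function of $(y,h,dh)$, and $dh$ is a smooth function of $(y,h,n)$. As $\tilde n$ is Lipschitz, $\varrho\sim|\tilde h-h|+|d\tilde h-dh|$ pointwise. Next,
\[
\hat u=\hat v\cdot dR+O(\beta\varrho),\qquad\hat V=\hat v\cdot n+O(\beta\varrho).
\]
Finally, for $w\in W^{1,r}$ one has $|w(y)-w(y')|\ls\operatorname{dist}(y,y')\big(\mathcal M(y)+\mathcal M(y')\big)$, where $\mathcal M$ is the maximal function of $|\na w|$; see \cite{Haj}. So composition with $\Phi$ changes the second velocity by $O(\|f\|_1)$ in $L^2$. The claim follows.

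\step2{The difference system} We have $D\tilde R=(V+Df)n-f\na V=\tilde V\tilde n+d\tilde R(\chi)$ for some vector field $\chi$, and $\tilde D=D-\mathcal L_\chi$. Taking components gives
\[
V+Df=\theta^{-1}\big(\tilde V+f\langle\na V,\xi\rangle\big),\qquad\tilde g(\chi,\cdot)=(V+Df)\,df-f(1-fA)\na V.
\]
Therefore
\begin{equation}\label{chi}
\|Df-\hat V\|_0+\|\chi\|_0\ls\beta\|f\|_1,\qquad\|\chi\|_{L^r}\ls\beta.
\end{equation}
The regularity of $\Phi$ justifies the chain rule in $L^2(0,T;H^{-1})$, so the second solution satisfies \eqref{eq:u}--\eqref{eq:div} with the operators $\tilde D$ and $\tilde\na$.

For a tensor $T$ we have $|(\tilde\na-\na)T|\ls|\na\hat g||T|$. Also, $(\widetilde\dv-\dv)T$ is the divergence of a tensor of size $|\hat g||T|$ plus a term of size $|\na\hat g||T|$. Similarly, $\mathcal L_\chi T=\dv(\chi*T)+\chi*\na T$. Lemma \ref{lem:prod}(a) gives
\begin{equation}\label{rules}
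\begin{gathered}
\|(\tilde\na-\na)T\|_0\ls\|f\|_1\|T\|_{L^\infty},\qquad\|(\widetilde\dv-\dv)T\|_{-1}\ls\|f\|_1\|T\|_{L^r},\\
\|(\tilde\Delta-\Delta)T\|_{-1}\ls\|f\|_1\|T\|_{W^{1,r}},\qquad\|\mathcal L_\chi T\|_{-1}\ls\beta\|f\|_1\|T\|_{W^{1,r}}.
\end{gathered}
\end{equation}
For a scalar, $\|\na T\|_{L^r}$ can replace $\|T\|_{W^{1,r}}$. Subtracting the two systems, we obtain
\begin{equation}\label{diffsys}
\left\{\begin{array}{l}
D\hat u=\eps(\Delta+K)\hat u-d\hat\Pi+F_1,\\[2pt]
D\hat V+2\na_u\hat V=-\Delta\hat\ka-\tilde\ka\hat\Pi+F_2,\\[2pt]
D\hat\ka=(\Delta+|A|^2)\hat V+F_3,\\[2pt]
\dv\hat u=\tilde\ka\hat V+F_4,
\end{array}\right.
\end{equation}
with
\begin{equation}\label{Fest}
\begin{gathered}
\|F_1\|_{-2}+\|F_3\|_{-1}\ls\beta N,\qquad\|F_4\|_{-1}\ls\beta\|f\|_1,\\
\|F_2\|_{-1}\ls(\beta+\gamma)N+\beta\|\hat u\|_0.
\end{gathered}
\end{equation}
To check \eqref{Fest}, we list the terms. Those caused by the change of $D$, $\dv$ and $\Delta$ are bounded by \eqref{rules}. The differences of $Q_1$, $Q_2$ and $\ka Vu$, and the terms $\hat K\tilde u$, $(|\tilde A|^2-|A|^2)\tilde V$, $\hat\ka V$ and $\hat\ka\Pi$, are sums of products of $\hat g$ or $\hat\psi$ with a coefficient that is $O(\beta)$ in $W^{1,r}$. They are $O(\beta N)$ in $H^{-1}$, and $\dv\hat Q_1$ is $O(\beta N)$ in $H^{-2}$. Only the pressure of the smooth solution is estimated here, by \eqref{Piest}. The remaining terms all belong to $F_2$. They are
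\[
\hat u*\na\tilde V,\quad\tilde A^\circ*\na\hat u,\quad\hat A^\circ*\na u,\quad
\hat g*\tilde u*\na\tilde V,\quad\hat g*\tilde A^\circ*\tilde\na\tilde u,\quad\tilde A^\circ*(\tilde\na-\na)\tilde u,
\]
with coefficients bounded in $W^{1,r}$. In $H^{-1}$, the first two are $O(\beta\|\hat u\|_0)$, the third is $O(\gamma N)$, and the others are $O(\beta N)$.

\step3{Removal of the pressure} Let $\phi\in L^2(H^2)\cap H^1(L^2)$ solve the linear heat equation
\[
D\phi=\eps b+\hat\Pi,\qquad b:=(\Delta-\tilde\ka^2)\phi,\qquad\phi|_{t=0}=0.
\]
We use $\hat\Pi\in L^2$ only to know that $\phi$ exists. Define
\[
a=\hat u+d\phi,\qquad p=\hat V+\tilde\ka\phi,\qquad Z=\|f\|_1+\|a\|_{-1}+\|p\|_{-1}.
\]
In these variables $\hat\Pi$ disappears from \eqref{diffsys}:
\begin{align}
&Da=\eps(\Delta+K)\hat u+\eps\,db+F_1,\label{eq:a}\\
&Dp+2\na_up=-\Delta\hat\ka+\eps\tilde\ka b+F_5,\label{eq:p}\\
&D\hat\ka=(\Delta+|A|^2)(p-\tilde\ka\phi)+F_3,\label{eq:hk}\\
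&(\Delta-\tilde\ka^2)\phi=b=\dv a-\tilde\ka p-F_4,\label{eq:b}
\end{align}
where $F_5=F_2+\phi\,D\tilde\ka+2\na_u(\tilde\ka\phi)$. By \eqref{eq:b} and Lemma \ref{lem:inv},
\begin{equation}\label{phiest}
\|\phi\|_0+N\ls Z,\qquad\|\phi\|_1+\|b\|_{-1}+\|\hat u\|_0\ls Z+\|a\|_0.
\end{equation}
Also $Z(0)=N(0)$. Since $D\tilde\ka=\tilde\Delta\tilde V+|\tilde A|^2\tilde V+\na_\chi\tilde\ka$ is $O(\beta)$ in $W^{-1,r}$, Lemma \ref{lem:prod}(a) gives
\begin{equation}\label{F5}
\|F_5\|_{-1}\ls(\beta+\gamma)Z+\beta\|a\|_0.
\end{equation}

\step4{The energy estimate} Because $\Delta d\phi=d\Delta\phi+K\,d\phi$, equation \eqref{eq:a} can be written as
\[
Da-\eps\Delta a=\eps Ka-2\eps K\,d\phi-\eps\,d(\tilde\ka^2\phi)+F_1.
\]
The right side is $O(\|a\|_{-1}+\|\phi\|_0+\beta Z)$ in $H^{-2}$. Pairing with $\Lambda^{-1}a$ and using \eqref{dnorm}, we get
\begin{equation}\label{aest}
\ddt\|a\|_{-1}^2+\eps\|a\|_0^2\ls\|a\|_{-1}^2+\|\phi\|_0^2+\beta^2Z^2.
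\end{equation}
The pair $(p,\hat\ka)$ solves \eqref{lin} with $\alpha_i=0$. By \eqref{phiest} and \eqref{F5}, its sources are $O((1+\gamma)Z+\|a\|_0)$ in $H^{-1}$. Moreover $\|Df\|_{-1}\ls Z$ by \eqref{chi}. Let $\mathcal E=\|(a,p,\hat\ka,f)\|_{-1}^2$, which is comparable to $Z^2$ by \eqref{geo3}. Lemma \ref{lem:lin}(a) and \eqref{aest} give
\[
\mathcal E'+\frac\eps2\|a\|_0^2\ls(1+\gamma)\mathcal E.
\]
Gronwall's inequality, \eqref{phiest} and Step 1 yield the stated bound.

It remains to remove the assumption on $\|\tilde h-h\|_{C^1}$. On $\cB_M$ this norm is controlled by a positive power of $\|\tilde x-x\|_{X^{-1}}$. If the initial distance is small, the assumption therefore persists by continuity. If it is not small, the bound is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}\label{sec:local}

Choose $\sigma<s$ and an even integer $m>s$, $m\ge4$. Let $P_j$ be the spectral projection of $(1-\Delta_*)^{1/2}$ onto $[0,2^j]$, where $\Delta_*$ is the Laplacian of $R_*$. A dyadic decomposition and Schur's test give
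\begin{equation}\label{sum}
\Big\|\sum_jz_j\Big\|_{X^s}^2\ls\sum_j\Big(2^{2j(s+1)}\|z_j\|_{X^{-1}}^2+2^{-2j(m-s)}\|z_j\|_{X^m}^2\Big).
\end{equation}
The same inequality holds with $\cX$ in place of $X$.

\step1{Regularization of the data} Put
\[
c_j=2^{j(s+1)}\|(1-P_j)x_0\|_{X^{-1}}+2^{-j(m-s)}\big(1+\|P_jx_0\|_{X^m}\big).
\]
The map $x_0\mapsto(c_j)$ is Lipschitz from $X^s$ to $\ell^2$. For large $j$, depending only on $M_0$, we have $|P_jh_0|\le\frac54\rho$. On the surface $\Gamma_j$ with height $P_jh_0$, solve $(\Delta-\ka^2)\varphi=\dv_{\Gamma_j}P_jv_0$, and set
\[
x_0^j=\big(P_jh_0,\ P_jv_0-\na\varphi-\ka\varphi n\big).
\]
These data are smooth and satisfy the constraint. We claim that
\begin{equation}\label{data}
\|x_0^j-x_0\|_{X^{-1}}\ls2^{-j(s+1)}c_j,\qquad1+\|x_0^j\|_{X^m}\ls2^{j(m-s)}c_j.
\end{equation}
For the first bound, write
\[
\dv_{\Gamma_j}P_jv_0=\dv_{\Gamma_j}(P_j-1)v_0+(\dv_{\Gamma_j}-\dv_{\Gamma(0)})v_0.
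\]
Both terms are $O(\|(1-P_j)x_0\|_{X^{-1}})$ in $H^{-2}$: the first by duality, and the second because $\na v_0\in L^r$. By Lemma \ref{lem:inv} the same bound holds for $\|\varphi\|_0$, and hence for $\na\varphi+\ka\varphi n$ in $H^{-1}$. For the second bound, Lemma \ref{lem:inv} gives $\|\varphi\|_2\ls1$ and then $\|\varphi\|_{m+1}\ls1+\|P_jx_0\|_{X^m}$. Moser's estimates finish the proof of \eqref{data}. By interpolation and summation, $\|x_0^j-x_0\|_{X^\sigma}\ls2^{-j(s-\sigma)}$.

\step2{Uniform estimates} Let $x^j$ be the smooth solution with data $x_0^j$, and put $M=M_0+4$. On any interval where $x^j$ and $x^{j+1}$ lie in $\cB_M$ and have $\cX^\sigma$ norm at most $M$, Propositions \ref{prop:tame} and \ref{prop:diff} give
\begin{equation}\label{dyadic}
2^{j(s+1)}\|x^{j+1}-x^j\|_{\cX^{-1}}+2^{-j(m-s)}\|x^{j+1}-x^j\|_{\cX^m}\ls c_j+c_{j+1}.
\end{equation}
Hence $\|x^{j+1}-x^j\|_{\cX^\sigma}\le C2^{-j(s-\sigma)}$, where $C$ does not depend on $j$ or on $T\le1$.

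Choose $j_0$ so large that $\|x_0^{j_0}\|_{X^\sigma}\le M_0+1$, and that the sum of these bounds over $j\ge j_0$ is at most $1$ and changes the height by at most $\rho/4$. By Proposition \ref{prop:smooth} and \eqref{data}, we can then choose $T$ so that
\[
\|x^{j_0}\|_{\cX^\sigma}\le M_0+2,\qquad|h^{j_0}|\le\tfrac32\rho.
\]
Both $j_0$ and $T$ are uniform over the data. Induction on $j$, with a continuity argument in time and the continuation statement of Proposition \ref{prop:smooth}, shows that every $x^j$ with $j\ge j_0$ exists on $[0,T]$. It satisfies $\|x^j\|_{\cX^\sigma}\le M_0+3$ and $|h^j|\le\frac74\rho$ there.

\step3{Existence and uniqueness} By \eqref{sum} and \eqref{dyadic}, $x^j$ converges in $\cX^s$ to some $x\in C([0,T];X^s)$, and
\begin{equation}\label{tail}
\|x-x^j\|_{\cX^s}^2\ls\sum_{i\ge j}c_i^2.
\end{equation}
The pressures are bounded in $L^\infty(W^{1,r})$ by \eqref{Piest}, so a subsequence converges weakly and $x$ is a solution. Let $\tilde x$ be another solution with the same data. After decreasing $\sigma$ and increasing $M$ if necessary, Proposition \ref{prop:diff} shows that $x^j\to\tilde x$ in $\cX^{-1}$. Thus $\tilde x=x$.

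\step4{Continuity and higher regularity} Let $x_{0,k}\to x_0$ in $X^s$. The sequences $(c_j)$ converge in $\ell^2$, so the right side of \eqref{tail} is small uniformly in $k$ when $j$ is large. For fixed $j$, the regularized data converge in $X^{-1}$. The corresponding smooth solutions converge in $\cX^{-1}$ and are bounded in $\cX^m$, so they converge in $\cX^s$. This proves continuous dependence.

The approximations $x^j$ do not depend on $s$ or $m$. If $x_0\in X^{s'}$, then \eqref{dyadic} holds on the same interval with $s'$ in place of $s$ and some $m>s'$. This gives the last assertion. \qed

\section{Solutions near the sphere}

From now on $R_*(y)=n_*(y)=y$ on $\Sigma=S^2$. We consider smooth solutions, on time intervals of any length, that satisfy
\begin{equation}\label{small}
\sup_t\|x(t)\|_{X^\sigma}\le\eta,
\end{equation}
where $\eta$ is small. Then
\[
\beta+\|A+g\|_{W^{1,r}}+\|\ka+2\|_{W^{1,r}}+\|g-g_*\|_{W^{2,r}}\ls\eta.
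\]
Apply Theorem \ref{thm:local} with $s=\sigma$, starting at an arbitrary time. Uniqueness and continuity at the zero solution give
\begin{equation}\label{gamma}
\int_{t_1}^{t_2}\gamma^2dt\le o(1)(1+t_2-t_1)\qquad\text{as }\eta\to0,
\end{equation}
uniformly over such solutions. In particular, by Proposition \ref{prop:smooth}, a smooth solution continues as long as \eqref{small} holds.

\subsection{Damping of high derivatives}

\begin{Proposition}\label{prop:high}
Let $m\ge4$ be even. If $\eta$ is small enough, then
\[
\|x(t)\|_{X^m}\le Ce^{-ct}\|x_0\|_{X^m}+C.
\]
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:prod}(b), a product with at most $m$ derivatives in total, and with two factors among $u$, $V$, $A+g$ and $\Pi$, is $O(\eta\|\psi\|_m)$ in $L^2$. Put $\ka=-2+(\ka+2)$ in \eqref{G} and use \eqref{eq:Pi} and \eqref{Piest}. This gives
\[
\|\Delta(\Pi+2\ka+2\eps V)\|_{m-2}\ls\eta\|\psi\|_m+\|\psi\|_{m-1}.
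\]
Apply $\Delta^{m/2}$ to \eqref{eq:V} and \eqref{eq:k}. The functions $p=\Delta^{m/2}V$ and $q=\Delta^{m/2}\ka$ satisfy
\[
Dp+2\na_up=-\Delta q-4\eps p-4q+F,\qquad Dq=\Delta p+2p+G,
\]
where, by \eqref{comm} and \eqref{transp},
\[
\|(F,G)\|_0\ls(\eta+\gamma)\|\psi\|_m+\eta\|u\|_{m+1}+\|\psi\|_{m-1}.
\]
Let $E=\|(p,q)\|_0^2$. By Lemma \ref{lem:ell}, $\|\psi\|_m^2\sim1+E+\|\na^mu\|_0^2$. Lemma \ref{lem:lin}(b) with $k=0$ gives
\[
\cF'+2\eps E\ls(\eta^2+\gamma^2)\|\psi\|_m^2+\eta^2\|u\|_{m+1}^2+\|\psi\|_{m-1}^2.
\]
From \eqref{uest} and interpolation we get
\[
\ddt\|\na^mu\|_0^2+\frac\eps2\|u\|_{m+1}^2\ls1+E.
\]
Put $\cF_1=1+\cF+\nu\|\na^mu\|_0^2$. Choose first $\nu$ and then $\eta$ small, and interpolate $\|\psi\|_{m-1}$ between $\|\psi\|_m$ and $\|\psi\|_0\ls1$. Then
\[
\cF_1'\le(-c+C\gamma^2)\cF_1+C.
\]
The assertion follows from \eqref{gamma} and Gronwall's inequality.
\end{proof}

\subsection{Decay of differences}

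\begin{Proposition}\label{prop:contr}
Let $x$ and $\tilde x$ be smooth solutions with zero momentum that satisfy \eqref{small}. If $\eta$ is small enough, then
\[
\|\tilde x(t)-x(t)\|_{X^{-1}}\le Ce^{-ct}\|\tilde x_0-x_0\|_{X^{-1}}+C|I(\tilde x_0)-I(x_0)|.
\]
\end{Proposition}

Note that $I$, defined in \eqref{I}, is Lipschitz on $\cB_M$ for the $X^{-1}$ norm.

\begin{proof}
We use the notation of Section \ref{sec:diff}. The difference $\hat I$ of the invariants is constant in time. Put
\[
U=\|(a,p,\hat\ka)\|_{-1},\qquad U_0=\|a\|_{-1}+\|(p,\hat\ka)\|_{-2}.
\]
Then $U\ls Z$ by \eqref{geo3}.

\step1{High frequencies} By \eqref{eq:b}, $b=2p+\dv a+O(\eta Z)$ in $H^{-1}$. Hence $\|\phi\|_0\ls U_0+\eta Z$. Substituting this formula for $b$ in \eqref{eq:p} and \eqref{eq:hk}, and using $\Delta\phi=b+\tilde\ka^2\phi$, we find
\[
Dp+2\na_up=-\Delta\hat\ka-4\eps p+F,\qquad D\hat\ka=\Delta p+6p+G,
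\]
with $\|(F,G)\|_{-1}\ls(\eta+\gamma)Z+\|a\|_0+U_0$. Apply Lemma \ref{lem:lin}(b) with $k=-1$, and add a large multiple of \eqref{aest}. This gives a functional $\cF_2\sim U^2$ with
\begin{equation}\label{hf}
\cF_2'+c\big(U^2+\|a\|_0^2\big)\le C(\eta^2+\gamma^2)Z^2+CU_0^2.
\end{equation}

Let $Y$ run through an orthonormal basis of spherical harmonics. If $Y$ has degree $l$, write $\lambda=l(l+1)$. Let $\star$ be the Hodge star of the round sphere, and define
\[
p_Y=\int pY\,d\mu,\qquad a_Y=\int\langle a,dY\rangle\,d\mu,\qquad\omega_Y=\int\langle a,\star dY\rangle\,d\mu.
\]
Define $f_Y,V_Y,\ka_Y,\phi_Y,b_Y$ in the same way as $p_Y$, from $f,\hat V,\hat\ka,\phi,b$. The forms $dY$ and $\star dY$ with $l\ge1$ are an orthogonal basis of the one-forms on the round sphere. So for every $\nu>0$ there is $L\ge2$, independent of $\eta$, such that
\begin{equation}\label{modes}
U_0\le\nu(U+\|a\|_0)+C_L\sum_{l\le L}\big(|p_Y|+|\ka_Y|+|a_Y|+|\omega_Y|\big).
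\end{equation}
Fix $\nu$ so that the first term is absorbed in \eqref{hf}. This fixes $L$, and $\eta$ will be chosen last. For $l\le L$, we write $\equiv$ for equality modulo $O\big(\eta(Z+\|a\|_0)+\gamma Z\big)$.

We have $\Delta Y=-\lambda Y+O(\eta)$ and $DY=O(\eta)$ in $W^{1,r}$. For $\zeta=dY$ or $\zeta=\star dY$, we have $(\Delta+K)\zeta=(2-\lambda)\zeta+O(\eta)$ and $D\zeta=O(\eta)$ in $L^r$. Also $\dv\star dY=O(\eta)$ in $W^{1,r}$. The last equation of \eqref{diffsys} gives $\int\langle\hat u,dY\rangle d\mu\equiv2V_Y$. Consequently
\begin{equation}\label{alg}
p_Y\equiv V_Y-2\phi_Y,\qquad a_Y\equiv2V_Y+\lambda\phi_Y,\qquad b_Y\equiv-(\lambda+4)\phi_Y.
\end{equation}

\step2{Degrees zero and one} By \eqref{geo2}, $|\na\xi|\ls|\hat A|+\varrho\ls\eta$. Then \eqref{geo1} and \eqref{geo2} give
\begin{equation}\label{Jacobi}
\|\hat\ka-(\Delta+2)f\|_{-1}\ls\eta\|f\|_1.
\end{equation}
Since $d\tilde\mu=(1-\ka f+O(\varrho^2))\,d\mu$, the first two components of $\hat I$ equal $2\int f\,d\mu$ and $3\int fy\,d\mu$, up to $O(\eta\|f\|_1)$. Thus
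\[
|f_Y|\ls|\hat I|+\eta\|f\|_1\qquad(l\le1).
\]
On the round sphere, the kernel of $\Delta+2$ consists of the harmonics of degree one. So \eqref{Jacobi} implies $\|f\|_1\ls\|\hat\ka\|_{-1}+|\hat I|$, and therefore
\begin{equation}\label{ZU}
Z\ls U+|\hat I|.
\end{equation}
For $l=0$ the constraint gives $V_Y\equiv0$. For $l=1$, write $Y=e\cdot y$. The difference of the momenta in the direction $e$ is $\equiv V_Y+\int\langle\hat u,dY\rangle d\mu\equiv3V_Y$. The difference of the angular momenta in that direction is $\equiv\pm\omega_Y$. Together with \eqref{Jacobi}, this shows that
\begin{equation}\label{low}
\ka_Y,\ V_Y,\ \omega_Y\equiv O(|\hat I|)\qquad(l\le1).
\end{equation}

\step3{The remaining low frequencies} Test \eqref{eq:a}--\eqref{eq:hk} with $dY$, $\star dY$ and $Y$. We obtain
\begin{align*}
a_Y'&\equiv-2\eps(\lambda-2)V_Y+\eps\lambda b_Y,&\omega_Y'&\equiv-\eps(\lambda-2)\omega_Y,\\
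p_Y'&\equiv\lambda\ka_Y-2\eps b_Y,&\ka_Y'&\equiv-(\lambda-2)V_Y.
\end{align*}
Put $w_Y=(\lambda p_Y+2a_Y)/(\lambda+4)$. By \eqref{alg}, $w_Y\equiv V_Y$, and
\begin{gather*}
(\lambda+4)w_Y'\equiv\lambda^2\ka_Y-4\eps(\lambda-2)w_Y,\qquad\ka_Y'\equiv-(\lambda-2)w_Y,\\
p_Y'\equiv-\eps(\lambda+4)p_Y+\lambda\ka_Y+\eps(\lambda+4)w_Y.
\end{gather*}
For $l\ge2$, the system for $(w_Y,\ka_Y)$ has negative trace and positive determinant.

Let $z$ be the vector formed by the $p_Y$ with $l\le L$ and the $(w_Y,\ka_Y,\omega_Y)$ with $2\le l\le L$. In view of \eqref{low},
\[
z'\equiv\mathsf Bz+O(|\hat I|),
\]
where $\mathsf B$ is a constant block triangular matrix whose eigenvalues have negative real parts. So there is a positive definite quadratic form $\mathcal Q(z)$ with
\begin{equation}\label{lf}
\mathcal Q'+|z|^2\ls|\hat I|^2+\eta^2\|a\|_0^2+(\eta^2+\gamma^2)Z^2.
\end{equation}
By \eqref{alg} and \eqref{low}, the sum in \eqref{modes} is $\equiv O(|z|+|\hat I|)$. Also $|z|\ls U$.

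Let $\cF_3=\cF_2+C_1\mathcal Q$ with $C_1$ large, so that $\cF_3\sim U^2$. Combining \eqref{hf}, \eqref{modes}, \eqref{ZU} and \eqref{lf}, we get for small $\eta$
\[
\cF_3'\le(-c+C\gamma^2)\cF_3+C(1+\gamma^2)|\hat I|^2.
\]
By \eqref{gamma} and Gronwall's inequality, $U(t)\ls e^{-ct}U(0)+|\hat I|$. Since $N\ls Z\ls U+|\hat I|$ and $U(0)\ls N(0)$, the assertion follows from \eqref{Nequiv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

Take $\sigma$, $m$ and $c_j$ as in Section \ref{sec:local}, and fix $\eta$ so that Propositions \ref{prop:high} and \ref{prop:contr} apply.

\step1{Global existence} Subtract from the velocity of $x_0^j$ its mean over the surface. This preserves the constraint and makes the momentum zero. It also preserves \eqref{data}, because the mean is $O(\|x_0^j-x_0\|_{X^{-1}})$. For a large $j_0$, set $\eta_0=2^{-j_0(s+1)}$ and $x^{j_0-1}=0$. For $j\ge j_0$, let $x^j$ be the smooth solution with the modified data. As long as $x^{j-1}$ and $x^j$ satisfy \eqref{small}, the two propositions give
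\[
\|x^j-x^{j-1}\|_{X^{-1}}\le C2^{-j(s+1)},\qquad\|x^j-x^{j-1}\|_{X^m}\le C2^{j(m-s)},
\]
with $C$ independent of $j_0$ and of time. Hence $\|x^j-x^{j-1}\|_{X^\sigma}\le C2^{-j(s-\sigma)}$. By \eqref{data}, these bounds also hold at $t=0$.

Choose $j_0$ so that their sum over $j\ge j_0$ is at most $\eta/2$. By induction and continuity, every $x^j$ is global and has $X^\sigma$ norm at most $\eta/2$. For $j>j_0$ the first two bounds hold with the extra factor $c_{j-1}+c_j$. By \eqref{sum}, $x^j$ converges in $X^s$, uniformly on $[0,\infty)$. The limit $x$ is the solution with data $x_0$, and it is bounded in $X^s$. Proposition \ref{prop:contr} passes to such limits and to their time translates. In particular, $\|x(t)\|_{X^{-1}}\ls\|x_0\|_{X^{-1}}$, and
\begin{equation}\label{approx}
\|x(t)-x^j(t)\|_{X^{-1}}\ls2^{-j(s+1)}c_j,\qquad\|x^j(t)\|_{X^m}\ls e^{-ct}2^{j(m-s)}c_j+1.
\end{equation}

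\step2{Convergence} The solutions $x$ and $x(\cdot+t_1)$ have the same invariants. So $\|x(t+t_1)-x(t)\|_{X^{-1}}\ls e^{-ct}$, uniformly in $t_1\ge0$, and there is $x_\infty$ with $\|x(t)-x_\infty\|_{X^{-1}}\ls e^{-ct}$. Letting first $t$ and then $j$ tend to infinity in \eqref{approx}, we find $\|x_\infty\|_{X^m}\ls1$.

Let $i>i_0\ge j_0$, and use \eqref{approx} with $j=i+i_0$. We get
\begin{align*}
\|(P_i-P_{i-1})(x-x_\infty)\|_{X^s}&\ls2^{i(s+1)}\|x-x^j\|_{X^{-1}}+2^{-i(m-s)}\|x^j-x_\infty\|_{X^m}\\
&\ls\big(2^{-i_0(s+1)}+2^{i_0(m-s)}e^{-ct}\big)c_j+2^{-i(m-s)}.
\end{align*}
In addition, $\|P_{i_0}(x-x_\infty)\|_{X^s}\ls2^{i_0(s+1)}e^{-ct}$. For large $t$, choose $i_0$ with $2^{i_0(m+1)}\sim e^{ct}$, and sum the squares over $i$. This gives exponential convergence in $X^s$, with a smaller $c$.

\step3{Identification of the limit} By continuous dependence, $x_\infty$ is a stationary solution, so $V_\infty=0$. Since $x_\infty\in X^4$, the energy law \eqref{energy} applies and gives $S=0$. Thus $u_\infty$ is a Killing field.

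By Proposition \ref{prop:contr}, two data as in the theorem with the same $\mathcal J$ have the same limit. If $\mathcal J=0$, comparison with the zero solution gives $x_\infty=0$. If $\mathcal J\ne0$, rotations about $e=\mathcal J/|\mathcal J|$ preserve the hypotheses and the value of $\mathcal J$, so they leave $x_\infty$ invariant. Then $u_\infty$ and $e\times R_\infty$ are both Killing fields, and both vanish at the pole $y=e$. A Killing field on a connected surface is determined by its value and its curl at one point, and the curl of $e\times R_\infty$ at the pole is not zero. Hence $u_\infty=\Omega\,e\times R_\infty$, and $\Omega\ne0$ because $\mathcal J\ne0$.

Finally, the tangential equation gives $\Pi=\frac12|u|^2+\Pi_0$ with a constant $\Pi_0$. The normal equation becomes the shape equation of \cite{Ols},
\[
\Delta\ka+\ka|A^\circ|^2+\ka\big(\tfrac12|u|^2+\Pi_0\big)+A(u,u)=0,\qquad u=\Omega\,e\times R_\infty.
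\]
This is a fourth order elliptic equation for $h_\infty\in H^6$, and Schauder estimates show that $x_\infty$ is smooth. \qed

\section{Appendix}

Throughout the appendix $x\in\cB_M$. The estimates of higher order are stated for smooth $x$.

\subsection{Estimates in Sobolev spaces}

\begin{Lemma}\label{lem:prod}
(a) The space $W^{1,r}\subset L^\infty$ is an algebra, and its elements multiply $H^1$ and $H^{-1}$. Moreover, $L^{r_0}\subset H^{-1}$ for every $r_0>1$, and
\[
L^{r/2}\subset W^{-1,r},\qquad H^1\cdot L^r\subset L^2,\qquad L^2\cdot L^r\subset H^{-1},\qquad H^1\cdot W^{-1,r}\subset H^{-1}.
\]
(b) If $i_1+\dots+i_n\le k$, then
\[
\|\na^{i_1}T_1*\dots*\na^{i_n}T_n\|_0\ls\sum_j\|T_j\|_k\prod_{i\ne j}\|T_i\|_{L^\infty}.
\]
\end{Lemma}

\begin{proof}
Part (a) follows from H\"older's inequality, the Sobolev embeddings in dimension two, and duality. For the last inclusion, note that $H^1\cdot H^1\subset W^{1,r'}$, because $r'=r/(r-1)<2$. Part (b) follows from H\"older's inequality and Hamilton's interpolation inequality \cite[Section 12]{Ham},
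\[
\|\na^iT\|_{L^{2k/i}}\le C\|T\|_{L^\infty}^{1-i/k}\|\na^kT\|_0^{i/k}\qquad(0<i<k),
\]
whose constant does not depend on the metric.
\end{proof}

\begin{Lemma}\label{lem:equiv}
For $m\ge2$, we have $\|\psi\|_m\sim1+\|x\|_{X^m}$ and $\|u\|_{H^{m+1}}\ls\|u\|_{m+1}+\|\psi\|_m$.
\end{Lemma}

\begin{proof}
The tensor $\na-\p$ is a smooth function of $(y,h,\p h,\p^2h)$, and these arguments are bounded. Moser's estimates for the fixed metric give
\[
\|\na^kT-\p^kT\|_{L^2}\ls\|T\|_{H^{k-1}}+\|T\|_{L^\infty}(1+\|h\|_{H^{k+1}}).
\]
Also $A=(n\cdot n_*)\p^2h+F(y,h,\p h)$ with $F$ smooth and $n\cdot n_*\gtrsim1$. The map $v\mapsto(u,V)$ is linear and invertible, with coefficients that are smooth in $(y,h,\p h)$. So $\|\psi\|_m$ and $\|x\|_{X^m}$ control each other up to $O(1+\|x\|_{X^{m-1}})$. This error is absorbed by interpolation and $\|\psi\|_0\gtrsim1$. The second bound follows from the displayed estimate with $k=m+1$.
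\end{proof}

\subsection{Elliptic estimates}

\begin{Lemma}\label{lem:ell}
For $k\ge2$,
\[
\|T\|_k\ls\|\Delta T\|_{k-2}+\|T\|_{L^\infty}\|A\|_{k-2},\qquad\|A\|_k\ls\|\ka\|_k.
\]
If $k$ is even, $\|\Delta T\|_{k-2}$ may be replaced by $\|\Delta^{k/2}T\|_0$.
\end{Lemma}

\begin{proof}
Two integrations by parts give $\|\na^2T\|_0\ls\|\Delta T\|_0+\|T\|_1$, with a constant that depends only on $\|K\|_{L^\infty}$. Apply this to $\na^{k-2}T$. By \eqref{comm} and Lemma \ref{lem:prod}(b), commuting $\Delta$ with $\na^{k-2}$ costs $\|T\|_{k-2}+\|T\|_{L^\infty}\|A\|_{k-2}$. Interpolation and $\|A\|_0\gtrsim1$ give the first bound. Repeating the argument with $\na^{k-2i-2}\Delta^iT$, for $i=1,\dots,k/2-1$, gives the variant for even $k$. The bound for $A$ follows from the first one, Simons' identity $\Delta A=\na^2\ka+A*A*A$, and interpolation.
\end{proof}

\begin{Lemma}\label{lem:inv}
Let $w$ satisfy $\|w\|_{L^\infty}\ls1$ and $\int w^2d\mu\gtrsim1$. Then $-\Delta+w^2$ has a uniformly bounded inverse from $H^{k-2}$ to $H^k$ for $k=0,1,2$, and from $W^{-1,r}$ to $W^{1,r}$. If $(-\Delta+\ka^2)\varphi=F$ and $k\ge2$, then
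\[
\|\varphi\|_k\ls\|F\|_{k-2}+\|\varphi\|_{L^\infty}\|A\|_{k-2}.
\]
\end{Lemma}

\begin{proof}
We start as in \cite[Section 6.3]{WZZ}. Let $\bar\varphi$ be the mean of $\varphi$. By Poincar\'e's inequality,
\[
|\bar\varphi|^2\ls\int w^2\bar\varphi^2\,d\mu\ls\int\big(w^2\varphi^2+|\na\varphi|^2\big)\,d\mu.
\]
So the operator is coercive on $H^1$, which is the case $k=1$. The case $k=2$ follows from the first inequality in the proof of Lemma \ref{lem:ell}, and the case $k=0$ by duality. The metric is bounded in $C^1$ and $H^1\subset L^r$, so the Calder\'on--Zygmund estimate gives the bound in $W^{1,r}$. The last estimate follows from Lemmas \ref{lem:ell} and \ref{lem:prod}(b) and interpolation.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALP} H. Abels, Y. Liu and A. Poiatti, Local well-posedness of a model for fluidic elastic membranes, arXiv:2612.15800.
\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily, Nonlinear interpolation and the flow map for quasilinear equations, arXiv:2410.06909.
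\bibitem{BS} J. L. Bona and R. Smith, The initial-value problem for the Korteweg--de Vries equation, Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 555--601.
\bibitem{CL} Ph. Cl\'ement and S. Li, Abstract parabolic quasilinear equations and application to a groundwater flow problem, Adv. Math. Sci. Appl. 3 (1993/94), 17--32.
\bibitem{EL} W. E and J.-G. Liu, Gauge method for viscous incompressible flows, Commun. Math. Sci. 1 (2003), 317--332.
\bibitem{Haj} P. Haj{\l}asz, Sobolev spaces on an arbitrary metric space, Potential Anal. 5 (1996), 403--415.
\bibitem{Ham} R. S. Hamilton, Three-manifolds with positive Ricci curvature, J. Differential Geom. 17 (1982), 255--306.
\bibitem{Hel} W. Helfrich, Elastic properties of lipid bilayers: theory and possible experiments, Z. Naturforsch. C 28 (1973), 693--703.
\bibitem{HSZ} D. Hu, P. Song and P. Zhang, Local existence and uniqueness of the dynamical equations of an incompressible membrane in two-dimensional space, Commun. Math. Sci. 8 (2010), 783--796.
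\bibitem{HZE} D. Hu, P. Zhang and W. E, Continuum theory of a moving membrane, Phys. Rev. E 75 (2007), 041605.
\bibitem{HT} J. Huang and D. Tataru, Local well-posedness of the skew mean curvature flow for large data, arXiv:2512.21634.
\bibitem{JOR} T. Jankuhn, M. A. Olshanskii and A. Reusken, Incompressible fluid problems on embedded surfaces: modeling and variational formulations, Interfaces Free Bound. 20 (2018), 353--377.
\bibitem{NV} M. Nestler and A. Voigt, Stability of rotating equilibrium states of fluid deformable surfaces, PAMM 23 (2023); arXiv:2307.09637.
\bibitem{Ols} M. A. Olshanskii, On equilibrium states of fluid membranes, Phys. Fluids 35 (2023); arXiv:2303.16882.
\bibitem{Ose} V. I. Oseledets, On a new way of writing the Navier--Stokes equation. The Hamiltonian formalism, Russian Math. Surveys 44 (1989), 210--211.
\bibitem{PS} J. Pr\"uss and G. Simonett, Moving Interfaces and Quasilinear Parabolic Evolution Equations, Birkh\"auser, 2016.
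\bibitem{Scr} L. E. Scriven, Dynamics of a fluid interface, Chem. Eng. Sci. 12 (1960), 98--108.
\bibitem{SW} G. Simonett and M. Wilke, $H^\infty$-calculus for the surface Stokes operator and applications, J. Math. Fluid Mech. 24 (2022).
\bibitem{WZZ} W. Wang, P. Zhang and Z. Zhang, Well-posedness of hydrodynamics on the moving elastic surface, Arch. Ration. Mech. Anal. 206 (2012), 953--995; arXiv:1101.3640.
\end{thebibliography}

\end{document}
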